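\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Threshold for Spatial Cohesiveness]{The Threshold for Spatial Cohesiveness of Self-Propelled Swarms with Nonlinear Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much attraction is needed to hold a self-propelled swarm together. The agents move in $\R^d$ according to $\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac1n\sum_m\nabla_{r_k}U(|r_k-r_m|)$, and the attraction force $U'(s)$ tends to a limit $\kappa$, possibly infinite, as $s\to\infty$. We prove that the diameter of the swarm is ultimately bounded if $\kappa>4/(3\sqrt3)$, and that the swarm can disperse if $\kappa<4/(3\sqrt3)$. The threshold depends neither on the dimension nor on the short-range forces. If the force is bounded near the origin (and grows regularly when $\kappa=\infty$), the bound is independent of the number of agents and extends to the kinetic equation. For singular repulsion we obtain a bound for each $n$.

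The proof views a very large swarm on the scale of its diameter. Tight clusters then become points, and the balance of momentum and energy restricts the velocities they can sustain. A geometric inequality shows that, above the threshold, the two ends of a diameter must approach each other.
\end{abstract}

\maketitle

\section{Introduction}

A group of animals or robots has to stay together before it can form a flock or a mill. For self-propelled agents this is not automatic: they gain energy from their own propulsion, and can spend it on moving apart. We study this question for the attraction-repulsion model of \cite{LRC,DCBC},
\begin{equation}\label{eqModel}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac1n\sum_{m\neq k}U'(|r_k-r_m|)\frac{r_k-r_m}{|r_k-r_m|},\qquad k=1,\dots,n,
\end{equation}
where $r_k\in\R^d$. Two agents at distance $s$ attract each other if $U'(s)>0$ and repel each other if $U'(s)<0$. We call the system \emph{cohesive} if there is a constant $R$ such that every solution satisfies $\max_{k,m}|r_k(t)-r_m(t)|\le R$ for all large $t$.

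Our starting point is the work of Medynets and Popovici \cite{MP}. They proved cohesiveness for the parabolic potential $U(s)=s^2/2$, with a constant that may depend on $n$. Their theorem allows more general propulsion terms and communication graphs, but the coupling must be linear, since the proof differentiates the equation to obtain a Li\'enard system. For bounded coupling they bounded the velocities and showed by an example that the agents may separate. This leaves two questions. Which interactions make the swarm cohesive? Does its ultimate size stay bounded as the number of agents grows?

The goal of this paper is to answer these questions for (\ref{eqModel}) in terms of the limiting force $\kappa=\lim_{s\to\infty}U'(s)$. The critical value is
$$\kappa_*=\frac{4}{3\sqrt3}\approx0.7698 .$$
For the propulsion term $(\alpha-\beta|\dot r|^2)\dot r$, a change of units turns it into $\kappa_*\alpha^{3/2}\beta^{-1/2}$.

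It is easy to see where this number comes from. The largest thrust of an agent, its \emph{stall force}, is $\max_{z\ge0}(z-z^3)=\kappa_*/2$. If the swarm splits into two distant halves, each is pulled back with force $\kappa/2$, so the halves can escape when $\kappa<\kappa_*$. The content of our result is that nothing does better than this. There are three difficulties. Arbitrarily strong short-range forces can keep a cluster in violent internal motion, so it need not respond to a force as a single agent does. When $d\ge2$, an outlying agent can be pulled largely sideways. Finally, as $n\to\infty$, clusters can occur on every scale and carry an arbitrarily small part of the total mass.

We now describe related work. For the parabolic potential, the stability of rotating and translating states is proved in \cite{KMP,Pop}. For nonlinear potentials, the linear stability of rings is studied in \cite{ABCB} and the nonlinear stability of flocks in \cite{CHM}. These results concern solutions near a given pattern. The well-posedness theory \cite{CCR} for the kinetic version of (\ref{eqModel}) bounds the support on finite time intervals. Bounds for all time are known for first-order aggregation equations \cite{CDFLS,BCY} and for some models with velocity alignment \cite{ST}; in those models the energy decreases. The stall force appears in the dispersal example of \cite{MP}, and in \cite{CKRT} as a control strength beyond which a swarm can be steered to a flock. To our knowledge, neither the threshold nor a bound on the diameter of all solutions that is uniform in $n$ and in time has been obtained for (\ref{eqModel}).

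Our proof borrows two classical tools: the description of fast oscillations by probability measures \cite{Tartar}, and Minty's monotonicity argument \cite{Minty}. For singular forces we also use a correction to the energy of the kind employed by Lu and Mattingly \cite{LM} for Langevin dynamics.

Theorem \ref{ThmMain} establishes cohesiveness for $\kappa>\kappa_*$, uniformly in $n$, when the force is bounded near the origin. Corollary \ref{CorKinetic} transfers the bound to the kinetic equation. Theorem \ref{ThmSingular} treats singular repulsion for fixed $n$. Theorem \ref{ThmDisperse} shows that $\kappa_*$ is sharp, and Corollary \ref{CorPower} decides cohesiveness for all power-law potentials.

\section{Nonlinear Coupling}\label{SecMain}

We write $\hat x=x/|x|$ for $x\ne0$, and $\hat0=0$. Let $U\in C^1[0,\infty)$ and put $G(x)=U'(|x|)\hat x$. We do not require $U'(0)=0$, so Morse-type repulsion is allowed. Agents at the same point exert no force on each other.

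To treat all $n$ at once, we label the agents by the points of a probability space $(\Omega,\mu)$. A \emph{swarm} is a family of curves $r_\omega:[0,\infty)\to\R^d$, $\omega\in\Omega$, with locally Lipschitz velocities, each of which satisfies
\begin{equation}\label{eqSwarm}
\ddot r_\omega=(1-|\dot r_\omega|^2)\dot r_\omega+\int_\Omega G(r_{\omega'}-r_\omega)\,d\mu(\omega')
\end{equation}
for almost every $t$. We require that $r_\omega(t)$ be measurable in $\omega$, and that $r$ and $\dot r$ be bounded on $\Omega\times[0,T]$ for each $T$. System (\ref{eqModel}) is the case of the uniform measure on $n$ points. Set
$$D(t)=\sup_{\omega,\omega'}|r_\omega(t)-r_{\omega'}(t)|,\qquad S(t)=\sup_\omega|\dot r_\omega(t)| .$$

\begin{theorem}\label{ThmMain}
Let $U\in C^1[0,\infty)$ satisfy one of the following conditions as $s\to\infty$:
\begin{itemize}
\item[(A)] $U'(s)\to\kappa$, where $\kappa_*<\kappa<\infty$;
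\item[(B)] $U'(s)\to\infty$, and for some constant $C$ and all large $s$ the derivative $U''(s)$ exists and satisfies $0\le sU''(s)\le CU'(s)$.
\end{itemize}
Then there are constants $R_1$ and $R_2$, depending only on $U$ and $d$, such that every swarm satisfies
$$D(t)\le R_1\quad\text{and}\quad S(t)\le R_2\qquad\text{for all }t\ge T .$$
The time $T$ depends only on $U$, $d$, $D(0)$ and $S(0)$. In particular, System (\ref{eqModel}) is cohesive with a constant independent of $n$.
\end{theorem}

By (\ref{eqSwarm}), the accelerations are then ultimately bounded as well.

We begin by describing how a cluster can move under a constant force. For $\sigma\ge0$ put $F_\sigma(v)=(|v|^2-\sigma)v$. We need $\sigma=1$ in case (A). In case (B) a very large swarm moves so fast that only the friction matters, and we need $\sigma=0$. We say that $V\in\R^d$ is \emph{admissible for the force} $K\in\R^d$ if there is a compactly supported probability measure on $\R^d$, with averages denoted by $\av{\cdot}$, such that
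\begin{equation}\label{eqAdm}
\av{v}=V,\qquad\av{F_\sigma(v)}=K,\qquad\av{F_\sigma(v)\cdot v}=K\cdot V .
\end{equation}
The measure represents the velocities within the cluster. The last two relations express the balance of momentum and of energy.

\begin{lemma}\label{LemForce}
Let $V$ be admissible for $K$.
\begin{itemize}
\item[(i)] If $\sigma=0$, then $K=F_0(V)$. If $\sigma=1$ and $|K|>\kappa_*/2$, then $K=F_1(V)$ and $|V|>2/\sqrt3$.
\item[(ii)] If $\sigma=1$, $e$ is a unit vector and $h=V\cdot e\ge1/\sqrt3$, then $K\cdot e\ge h^3-h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $b$ with $F_\sigma(b)=K$. When $\sigma=1$ we can take $|b|>2/\sqrt3$, since $z^3-z=\kappa_*/2$ at $z=2/\sqrt3$. With $\xi=v-b$ we have
\begin{align*}
(F_\sigma(v)-K)\cdot(v-b)&=\big(|\xi|^2+\tfrac32b\cdot\xi\big)^2+(|b|^2-\sigma)|\xi|^2-\tfrac14(b\cdot\xi)^2\\
&\ge\big(|\xi|^2+\tfrac32b\cdot\xi\big)^2+\big(\tfrac34|b|^2-\sigma\big)|\xi|^2,
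\end{align*}
which is positive unless $v=b$. By (\ref{eqAdm}), the left-hand side has average zero. Hence the measure is concentrated at $b$, and $V=b$.

(ii) Put $p=|v|^2-1$ and
$$a=\av{|v-V|^2},\qquad\bar p=\av p=|V|^2+a-1,\qquad N=\av{(p-\bar p)(v-V)}=K-\bar pV .$$
The last relation in (\ref{eqAdm}) reads $\av{p^2}+\bar p=K\cdot V$, that is, $\av{(p-\bar p)^2}=N\cdot V-\bar pa$. The Cauchy--Schwarz inequality gives $|N|^2\le a(N\cdot V-\bar pa)$. Completing the square and using $|V|^2\ge h^2\ge1/3$, we get
$$\big|N-\tfrac a2V\big|^2\le a^2\big(\tfrac14|V|^2-\bar p\big)\le a^2\big(1-\tfrac34|V|^2\big)\le\tfrac94a^2h^2 .$$
Thus $N\cdot e\ge-ah$, and $K\cdot e\ge(\bar p-a)h=(|V|^2-1)h\ge h^3-h$.
\end{proof}

On large scales the force $U'$ will be replaced by a function $g$ on $(0,\infty)$. One of the following will hold:
\begin{itemize}
\item[(A$'$)] $\sigma=1$, and $g$ is a constant $\kappa>\kappa_*$;
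\item[(B$'$)] $\sigma=0$, and $g$ is positive, continuous and nondecreasing.
\end{itemize}
Put $G_\infty(x)=g(|x|)\hat x$ and $G_\infty(0)=0$. The next lemma is the only place where $\kappa>\kappa_*$ is needed.

\begin{lemma}\label{LemDiam}
Assume {\rm(A$'$)} or {\rm(B$'$)}. Let $\rho$ be a probability measure on a compact set $X\subset\R^d$, and let $x_1,x_2\in X$ satisfy $|x_1-x_2|=\operatorname{diam}X>0$. Suppose that $V_i$ is admissible for $K_i=\int G_\infty(y-x_i)\,d\rho(y)$, $i=1,2$. Then $(V_1-V_2)\cdot(x_1-x_2)<0$.
\end{lemma}

\begin{proof}
(I) Scale lengths so that $e=x_1-x_2$ is a unit vector. For $y\in X$ let $e_i(y)=\widehat{y-x_i}$, and put $\alpha(y)=e_2(y)\cdot e$ and $\beta(y)=-e_1(y)\cdot e$. Since $|y-x_i|\le1$ for $i=1,2$,
\begin{equation}\label{eqCos}
\alpha\ge(y-x_2)\cdot e\ge0,\qquad\beta\ge(x_1-y)\cdot e\ge0,\qquad\alpha+\beta\ge1 .
\end{equation}
Hence $K_1\cdot e\le0\le K_2\cdot e$, and at least one of these inequalities is strict. If Lemma \ref{LemForce}(i) applies to both forces, then each $V_i$ is a positive multiple of $K_i$, and we are done.

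By symmetry, it remains to consider case (A$'$) with $|K_2|\le\kappa_*/2$. Put
$$A=K_2/\kappa=\int e_2\,d\rho,\qquad B=K_1/\kappa=\int e_1\,d\rho,\qquad c=-\hat B\cdot e .$$
Then $|A|<1/2$, $|B|\le1$, and $(A-B)\cdot e\ge1$ by (\ref{eqCos}). It follows that $-B\cdot e>1/2$, so $c>1/2$ and $|K_1|>\kappa_*/2$. By Lemma \ref{LemForce}(i), $K_1=(z^2-1)V_1$, where $z=|V_1|>2/\sqrt3$. In particular, $-V_1\cdot e=zc>1/\sqrt3$.

(II) Suppose, contrary to the claim, that $h=-V_2\cdot e\ge zc$. Apply Lemma \ref{LemForce}(ii) with the unit vector $-e$. Since $h-h^3$ decreases for $h\ge1/\sqrt3$, we obtain $K_2\cdot e\le zc-z^3c^3$. Therefore
$$\kappa\le K_2\cdot e-K_1\cdot e\le zc-z^3c^3+(z^2-1)zc=z^3c(1-c^2).$$
As $c(1-c^2)\le\kappa_*/2$, this forces $z^3>2$, and so $z^{-2}<4^{-1/3}<0.63$. Hence $\kappa|B|=z^3(1-z^{-2})>0.37z^3$. Combining this with the last display, we get
\begin{equation}\label{eqBad}
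|B|\,c(1-c^2)>0.37 .
\end{equation}

(III) We show that (\ref{eqBad}) is incompatible with $|A|<1/2$. By (\ref{eqBad}) we have $c<1$, so $\hat B=-ce+\sqrt{1-c^2}\,\zeta$ for a unit vector $\zeta\perp e$. If $y$ is not on the line through $x_1$ and $x_2$, then
$$e_2=\alpha e+\sqrt{1-\alpha^2}\,\zeta_y,\qquad e_1=-\beta e+\sqrt{1-\beta^2}\,\zeta_y$$
with the same unit vector $\zeta_y\perp e$. Put $q(y)=\zeta_y\cdot\zeta$ for such $y$, and $q(y)=0$ on the line. For every $y\in X$,
$$e_2\cdot(e+\zeta)=\alpha+q\sqrt{1-\alpha^2}\ge q .$$
For $q\ge0$ this follows from $\alpha+\sqrt{1-\alpha^2}\ge1$, and for $q<0$ from $\alpha\ge0$. Integrating gives $\int q\,d\rho\le\sqrt2|A|<5/7$.

Next, with $q_+=\max\{q,0\}$, the Cauchy--Schwarz inequality and convexity in $q_+\in[0,1]$ give
$$e_1\cdot\hat B\le\sqrt{c^2+q_+^2(1-c^2)}\le c+(1-c)q_+\le c+(1-c)\frac{1+q}2 .$$
Integrating, we obtain $|B|\le1-(1-c)/7$. If $c\le0.7$, the left-hand side of (\ref{eqBad}) is therefore at most $\frac{67}{70}\cdot0.385<0.37$. If $c\ge0.7$, it is at most $c(1-c^2)\le0.357$. Both cases contradict (\ref{eqBad}).
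\end{proof}

We now connect these lemmas with the dynamics. Fix $M\ge1$ and put $\tau=1/(3M)$. Consider a sequence of rescaled swarms $\{x^j_\omega\}$ on the time interval $[0,\tau]$, labelled by probability spaces $(\Omega_j,\mu_j)$, which satisfy
\begin{equation}\label{eqScaled}
\dot x^j_\omega=v^j_\omega,\qquad\epsilon_j\dot v^j_\omega=-F_{\sigma_j}(v^j_\omega)+\int G_j(x^j_{\omega'}-x^j_\omega)\,d\mu_j(\omega').
\end{equation}
Here $\epsilon_j>0$, $G_j(x)=U_j'(|x|)\hat x$ and $G_j(0)=0$. Denote their diameters by $D_j(t)$. Condition (S) below is included for use in Section \ref{SecSingular}.

\begin{proposition}\label{PropLimit}
Suppose that $\epsilon_j\to0$, $\sigma_j\to\sigma$, and $U_j'\to g$ locally uniformly on $(0,\infty)$, where $\sigma$ and $g$ satisfy {\rm(A$'$)} or {\rm(B$'$)}. Suppose that $D_j(0)\le1$ and $|v^j_\omega|\le M$, and that one of the following holds for all $j$:
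\begin{itemize}
\item[(R)] $U_j\in C^1[0,\infty)$, $U_j(0)=0$, and $|U_j'|\le M$ on $[0,2]$;
\item[(S)] $U_j\in C^1(0,\infty)$, the swarm consists of a fixed number $n$ of agents of weight $1/n$ which do not collide, and $|U_j(s)|\le M(s+\epsilon_j)$ whenever $s$ is the distance between two of them.
\end{itemize}
Then $\limsup_jD_j(\tau)<1$.
\end{proposition}

\begin{proof}
Note that $D_j\le2$ on $[0,\tau]$. In case (S) put $U_j(0)=0$. Then in both cases
\begin{equation}\label{eqUbound}
\big|U_j(|x^j_\omega-x^j_{\omega'}|)\big|\le M\big(|x^j_\omega-x^j_{\omega'}|+\epsilon_j\big).
\end{equation}

(I) After translations, all trajectories lie in the set of $M$-Lipschitz curves that start in the closed unit ball. This set is compact in $C([0,\tau];\R^d)$. Let $\Gamma_j$ be the closure of the set of trajectories of the $j$-th swarm, and let $\eta_j$ be their distribution under $\mu_j$. Suppose that the conclusion fails. Along a subsequence, $\liminf D_j(\tau)\ge1$, the sets $\Gamma_j$ converge to a compact set $\Gamma$ in the Hausdorff metric, and $\eta_j$ converges weakly to a probability measure $\eta$ on $\Gamma$.

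Let $\delta(t)$ be the diameter of $\Gamma(t)=\{\gamma(t):\gamma\in\Gamma\}$. This function is Lipschitz and is the limit of $D_j(t)$, so $\delta(0)\le1\le\delta(\tau)$. We will prove that $\delta'<0$ almost everywhere on $\{\delta>0\}$. This is a contradiction, because $\delta'=0$ almost everywhere on $\{\delta=0\}$ and $\delta>0$ near $\tau$.

Two Lipschitz curves have equal derivatives at almost every time at which they meet. By Fubini's theorem, almost every $t\in(0,\tau)$ therefore has the following properties: $\delta'(t)$ exists; $\dot\gamma(t)$ exists for $\eta$-almost every $\gamma$; and
\begin{equation}\label{eqNoSplit}
\dot\gamma(t)=\dot{\tilde\gamma}(t)\quad\text{for $\eta\otimes\eta$-almost every pair with }\gamma(t)=\tilde\gamma(t).
\end{equation}
Fix such a $t$ with $\delta(t)>0$. Let $\rho$ be the distribution of $\gamma(t)$ under $\eta$, and put $K(x)=\int G_\infty(y-x)\,d\rho(y)$.

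\medskip\noindent\emph{Claim. For each $x\in\Gamma(t)$ there is $\gamma\in\Gamma$ with $\gamma(t)=x$ such that every limit point of $(\gamma(t)-\gamma(t-h))/h$ as $h\downarrow0$ is admissible for $K(x)$.}\medskip

To see that this suffices, choose $x_1,x_2\in\Gamma(t)$ at distance $\delta(t)$, and let $\gamma_1,\gamma_2$ be the corresponding curves. Take a sequence $h\downarrow0$ along which both difference quotients converge, to $V_1$ and $V_2$. With $e=\widehat{x_1-x_2}$, we have $\delta(t-h)\ge(\gamma_1(t-h)-\gamma_2(t-h))\cdot e$, with equality at $h=0$. Hence $\delta'(t)\le(V_1-V_2)\cdot e$, which is negative by Lemma \ref{LemDiam}.

(II) To prove the claim, put $\mathcal A=\{\gamma\in\Gamma:\gamma(t)=x\}$ and $m=\eta(\mathcal A)=\rho(\{x\})$. We choose a group of agents $C_j$, a probability measure $\pi_j$ on it, and a set $E_j$ of agents that we treat as external to the group.

If $m=0$, take any $\gamma\in\mathcal A$ and labels $\omega_j$ with $x^j_{\omega_j}\to\gamma$. Let $C_j=\{\omega_j\}$, let $\pi_j$ be the unit mass at $\omega_j$, and let $E_j=\Omega_j$.

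If $m>0$, let $C_j=\{\omega:|x^j_\omega(t)-x|\le\ell_j\}$, where $\ell_j\to0$ so slowly that $\mu_j(C_j)\to m$. Let $\pi_j$ be the normalized restriction of $\mu_j$ to $C_j$, and let $E_j=\Omega_j\setminus C_j$. The distribution of the trajectories under $\mu_j|_{C_j}$ converges to $\eta|_{\mathcal A}$. Indeed, each of its limit points is dominated by $\eta$, is concentrated on $\mathcal A$, and has mass $m$. By (\ref{eqNoSplit}), almost all curves in $\mathcal A$ have the same derivative at $t$. Let $\gamma$ be one of these curves.

In both cases, the distribution of $x^j_\omega(t)$ under $\mu_j|_{E_j}$ converges weakly to the restriction of $\rho$ to $\R^d\setminus\{x\}$.

For quantities depending on $j$ and $h$, write $a\approx b$ if $\lim_{h\downarrow0}\limsup_{j\to\infty}|a-b|=0$. Let $\av{\cdot}_{j,h}$ denote the average over $\omega\in C_j$ with respect to $\pi_j$ and over the times $s\in[t-h,t]$. Then
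\begin{equation}\label{eqMean}
\av{v}_{j,h}\approx\frac{\gamma(t)-\gamma(t-h)}h .
\end{equation}
This is immediate if $m=0$, and follows by dominated convergence if $m>0$.

(III) For $\omega\in C_j$, let $K^j_\omega(s)=\int_{E_j}G_j(x^j_{\omega'}(s)-x^j_\omega(s))\,d\mu_j(\omega')$ be the external force. We show that
\begin{equation}\label{eqExt}
\sup\big\{|K^j_\omega(s)-K(x)|:\omega\in C_j,\ s\in[t-h,t]\big\}\approx0 .
\end{equation}
Fix $\ell>0$ with $\rho(\{|y-x|=\ell\})=0$. The vector $x^j_{\omega'}(s)-x^j_\omega(s)$ differs from $x^j_{\omega'}(t)-x$ by at most $2Mh+o(1)$ as $j\to\infty$. Also, $G_j\to G_\infty$ uniformly on compact sets that avoid the origin. So the agents of $E_j$ with $|x^j_{\omega'}(t)-x|>\ell$ contribute $\approx\int_{|y-x|>\ell}G_\infty(y-x)\,d\rho(y)$, uniformly in $\omega$ and $s$. This integral tends to $K(x)$ as $\ell\to0$.

The total weight of the remaining agents of $E_j$ tends to $\rho(\{0<|y-x|\le\ell\})$, which is small when $\ell$ is small. In case (R), they contribute at most $M$ times their weight. In case (S), $\rho$ has finite support, so for small $\ell$ their weight tends to zero. As it is a multiple of $1/n$, there are no such agents for large $j$. Letting $\ell\to0$ proves (\ref{eqExt}).

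(IV) Average the second equation in (\ref{eqScaled}). The left-hand side becomes $O(\epsilon_j/h)$. The internal forces are absent if $m=0$, and cancel if $m>0$ because $G_j$ is odd. By (\ref{eqExt}),
\begin{equation}\label{eqMom}
\av{F_\sigma(v)}_{j,h}\approx K(x).
\end{equation}
Now multiply the same equation by $v^j_\omega$ before averaging. The left-hand side again becomes $O(\epsilon_j/h)$. If $m>0$, the internal forces contribute
$$-\frac{1}{2h\,\mu_j(C_j)}\iint_{C_j\times C_j}\Big[U_j\big(|x^j_\omega(s)-x^j_{\omega'}(s)|\big)\Big]_{s=t-h}^{s=t}\,d\mu_j\,d\mu_j .$$
Here we use the fact that a Lipschitz curve $y$ satisfies $\frac d{ds}|y|=\hat y\cdot\dot y$ almost everywhere, including on its zero set. By (\ref{eqUbound}), the upper limit as $j\to\infty$ of the absolute value of this contribution is at most
$$\frac{M}{2m}\iint_{\mathcal A\times\mathcal A}\frac{|\gamma_1(t-h)-\gamma_2(t-h)|}h\,d\eta(\gamma_1)\,d\eta(\gamma_2).$$
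This tends to zero with $h$, by (\ref{eqNoSplit}) and dominated convergence. Thus, in both cases,
\begin{equation}\label{eqEn}
\av{F_\sigma(v)\cdot v}_{j,h}\approx K(x)\cdot\av v_{j,h}.
\end{equation}

Finally, suppose that the quotient in (\ref{eqMean}) converges to $V$ along $h_i\downarrow0$. Choose $j_i\to\infty$ so fast that the errors in (\ref{eqMean}), (\ref{eqMom}) and (\ref{eqEn}) tend to zero along $(j_i,h_i)$. The corresponding distributions of $v$ are supported in the ball $|v|\le M$, and any weak limit point of them satisfies (\ref{eqAdm}) with $K=K(x)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
(I) We may assume that $U(0)=0$. Put
$$\phi(L)=\max_{[0,L]}|U'|,\qquad w(L)=2\big(1+\phi(4L)\big)^{1/3}.$$
Let $u(L)=1$ in case (A) and $u(L)=U'(L)^{1/3}$ in case (B). In case (B) we have $\phi(L)=U'(L)$ and $U'(4L)\le4^CU'(L)$ for large $L$. Hence in both cases there is $M\ge1$ such that, for all large $L$,
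$$1\le u(L)\le w(L/2)\le w(L)\le Mu(L),\qquad\phi(2L)\le Mu(L)^3 .$$

As long as $D\le2L$, the speed $z$ of any agent satisfies
$$\dot z\le z-z^3+\phi(2L)\le-z^3/2\qquad\text{whenever }z\ge w(L/2).$$
Therefore, if $D\le2L$ on $[0,t]$, then
\begin{equation}\label{eqSpeed}
S(t)\le\max\big\{w(L/2),\ \min\{S(0),t^{-1/2}\}\big\}.
\end{equation}

Say that a swarm \emph{has size} $L$ at a given time if $D\le L$ and $S\le w(L)$ at that time. Since $w$ is nondecreasing, it then has every larger size as well. Put $\tau=1/(3M)$ and $T_L=\tau L/u(L)$. Suppose that $L$ is large and that the swarm has size $L$ at time $0$. By (\ref{eqSpeed}) and the continuity of $D$,
\begin{equation}\label{eqStep}
S\le w(L)\quad\text{and}\quad D\le L+2w(L)T_L<2L\qquad\text{on }[0,T_L].
\end{equation}
Moreover $T_L^{-1/2}\le u(L)$ once $\tau L\ge1$, so (\ref{eqSpeed}) gives $S(T_L)\le w(L/2)$.

(II) We claim that there are $L_0$ and $\theta\in[1/2,1)$ such that $D(T_L)\le\theta L$ for every $L\ge L_0$ and every swarm of size $L$ at time $0$. Otherwise there are $L_j\to\infty$ and swarms $r^j$ of size $L_j$ at time $0$ whose diameters at time $T_{L_j}$ exceed $(1-1/j)L_j$. Put $u_j=u(L_j)$ and $x^j_\omega(t)=L_j^{-1}r^j_\omega(L_jt/u_j)$. These curves satisfy (\ref{eqScaled}) with
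$$\epsilon_j=\frac1{L_ju_j},\qquad\sigma_j=\frac1{u_j^2},\qquad U_j(s)=\frac{U(L_js)}{L_ju_j^3}.$$
Their speeds are at most $M$ by (\ref{eqStep}), and (R) holds.

In case (A) we have $\sigma_j=1$ and $U_j'\to\kappa$ locally uniformly on $(0,\infty)$, which is (A$'$). In case (B) we have $\sigma_j\to0$ and $U_j'(1)=1$, and $0\le(\log U_j')'\le C/s$ on any compact subset of $(0,\infty)$ for large $j$. By the Arzel\`a--Ascoli theorem, a subsequence of $U_j'$ converges locally uniformly to a function $g$ as in (B$'$). Since $D_j(\tau)>1-1/j$, this contradicts Proposition \ref{PropLimit}.

(III) Enlarge $L_0$ so that step (I) applies to all $L\ge L_0$. A swarm of size $L\ge L_0$ then has size $\max\{\theta L,L_0\}$ after a further time $T_L$. After finitely many such steps it has size $L_0$, and it has this size again after every period $T_{L_0}$. By (\ref{eqStep}), from then on $D\le2L_0$ and $S\le w(L_0)$.

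It remains to start the iteration. In case (B), $w(L)\to\infty$, so the swarm has size $L$ at time $0$ for some $L\ge L_0$. In case (A), $w$ is bounded, and we can choose $L\ge L_0$ with $D(0)+2\max\{S(0),w(L)\}\le L$. By (\ref{eqSpeed}), the swarm then has size $L$ at time $1$. In both cases the choice of $L$, and hence the total time, depends on the swarm only through $D(0)$ and $S(0)$.
\end{proof}

The mean-field version of (\ref{eqModel}) is the kinetic equation
\begin{equation}\label{eqKinetic}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\Big(\big[(1-|v|^2)v-G*\rho_f\big]f\Big)=0,\qquad\rho_f=\int f\,dv .
\end{equation}
We consider solutions $f_t$ that are probability measures transported by the characteristic flow, with support bounded on bounded time intervals. If $G$ is locally Lipschitz and grows at most linearly, every compactly supported $f_0$ gives rise to a unique such solution \cite[Section 3]{CCR}.

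\begin{corollary}\label{CorKinetic}
Under the assumptions of Theorem \ref{ThmMain}, every such solution of (\ref{eqKinetic}) is supported in $\{|x-\bar x(t)|\le R_1,\ |v|\le R_2\}$ for all large $t$, where $\bar x(t)$ is its center of mass.
\end{corollary}

\begin{proof}
The characteristics form a swarm with $\Omega=\operatorname{supp}f_0$ and $\mu=f_0$.
\end{proof}

\begin{example}
The parabolic potential satisfies (B). For this model, the ultimate bounds of \cite{MP} on the velocities, the accelerations and the distances to the center of mass can therefore be chosen independently of $n$.
\end{example}

\section{Singular Coupling}\label{SecSingular}

In this section the repulsion is unbounded at short distances, as it is for Coulomb or Lennard-Jones forces. By a solution of (\ref{eqModel}) we now mean a solution on $[0,\infty)$ without collisions.

\begin{theorem}\label{ThmSingular}
Let $U\in C^1(0,\infty)$. Suppose that $U'(s)\to-\infty$ as $s\to0$ and that $U'(s)\to\kappa\in(\kappa_*,\infty]$ as $s\to\infty$. Then for every $n\ge2$, System (\ref{eqModel}) is cohesive and its velocities are ultimately bounded. If $U(s)\to\infty$ as $s\to0$, then all initial data with distinct positions give rise to solutions, and the mutual distances are ultimately bounded below by a positive constant.
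\end{theorem}

\begin{proof}
Constants in this proof may depend on $U$, $d$ and $n$, but not on the solution. Put $v_k=\dot r_k$, $s_{km}=|r_k-r_m|$ and $e_{km}=\widehat{r_k-r_m}$. The function $U$ is bounded below, and the energy $\frac12\sum_k|v_k|^2+\frac1n\sum_{k<m}U(s_{km})$ has derivative $\sum_k(|v_k|^2-|v_k|^4)\le n/4$. This rules out blow-up in finite time, and it rules out collisions if $U(s)\to\infty$ as $s\to0$.

(I) Define
$$\Psi(x)=\frac{2n\,x}{\sqrt{1+|x|^2}}-\hat x,\qquad b_k=\sum_m\Psi(r_k-r_m),\qquad Q=\sum_kb_k\cdot v_k .$$
The vectors $b_k$ are bounded. Both $x/\sqrt{1+|x|^2}$ and $\hat x$ are monotone maps, and the first is $1$-Lipschitz. Hence $\nabla\Psi\le2nI$ as a quadratic form away from the origin, and
$$\sum_k\dot b_k\cdot v_k=\sum_{k<m}(v_k-v_m)\cdot\nabla\Psi(r_k-r_m)(v_k-v_m)\le C\sum_k|v_k|^2 .$$
The interaction forces contribute $-\frac1n\sum_{k<m}U'(s_{km})\theta_{km}$ to $\dot Q$, where
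$$\theta_{km}=e_{km}\cdot(b_k-b_m)=\sum_le_{km}\cdot\big(\Psi(r_k-r_l)-\Psi(r_m-r_l)\big).$$
Write $s=s_{km}$. By monotonicity, the last sum formed with $\hat x$ in place of $\Psi$ lies in $[2,2n]$. Formed with $x/\sqrt{1+|x|^2}$, it lies in $[2s/\sqrt{1+s^2},\,ns]$. The lower bounds come from the terms $l=k$ and $l=m$. Thus $\theta_{km}\le-1$ for $s\le1/(2n^2)$, and $\theta_{km}\ge1$ for $s\ge1$. Since $\theta_{km}$ is bounded, and $U'$ is negative near $0$ and positive near $\infty$, it follows that $U'(s_{km})\theta_{km}\ge|U'(s_{km})|-C$. We conclude that
$$\dot Q\le C+C\sum_k|v_k|^3-\frac1n\sum_{k<m}|U'(s_{km})| .$$

(II) Let $\tilde U=U$ if $\kappa=\infty$, and $\tilde U(s)=U(\min\{s,1\})$ if $\kappa<\infty$. In both cases $U'-\tilde U'$ is bounded. Along a solution, the function
$$H=\frac12\sum_k|v_k|^2+\frac1n\sum_{k<m}\tilde U(s_{km})+Q$$
is locally Lipschitz and satisfies, almost everywhere,
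$$\dot H\le C-\frac12\sum_k|v_k|^4-\frac1n\sum_{k<m}|U'(s_{km})| .$$
Where the right-hand side is at least $-1$, the speeds are bounded and the distances are bounded away from zero. If $\kappa=\infty$, the distances are also bounded above there. In either case $H$ is at most a constant $H_0$ at such points. Hence $\dot H\le-1$ whenever $H>H_0$, and every solution satisfies $H\le H_0$ for all large $t$.

Since $\tilde U$ is bounded below and $|Q|\le C\sum_k|v_k|$, the speeds and the values $\tilde U(s_{km})$ are ultimately bounded. This gives the lower bound on the distances when $U(s)\to\infty$ as $s\to0$. It also completes the proof when $\kappa=\infty$.

(III) Let $\kappa<\infty$. By step (II), there is $M\ge1$ such that every solution satisfies
\begin{equation}\label{eqLate}
|v_k|\le M,\qquad|U(s_{km})|\le M(1+s_{km})
\end{equation}
from some time on. Put $\tau=1/(3M)$. We claim that there are $L_0$ and $\theta<1$ with the following property: if $L\ge L_0$, $D(t_0)\le L$, and (\ref{eqLate}) holds for $t\ge t_0$, then $D(t_0+\tau L)\le\theta L$. Otherwise, rescaling lengths and times by a sequence $L_j\to\infty$ would give solutions of (\ref{eqScaled}) with $\epsilon_j=1/L_j$, $\sigma_j=1$ and $U_j(s)=U(L_js)/L_j$. They would satisfy (A$'$) and (S), and would have $D_j(0)\le1$ and $\liminf D_j(\tau)\ge1$. This contradicts Proposition \ref{PropLimit}.

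Since $D\le2L$ on $[t_0,t_0+\tau L]$, iteration gives $D(t)\le2L_0$ for all large $t$.
\end{proof}

\section{Weak Coupling}\label{SecWeak}

We now show that $\kappa_*$ cannot be lowered. The mechanism is that of the two-agent example at the end of \cite{MP}.

\begin{theorem}\label{ThmDisperse}
Let $n\ge2$. Suppose that $U\in C^1[0,\infty)$, or that $n=2$ and $U\in C^1(0,\infty)$. Assume that, for some $s_0>0$, the force $U'$ is bounded on $[s_0,\infty)$ and satisfies
$$U'(s)\le\frac{n}{2\lceil n/2\rceil}\,\kappa_*\qquad\text{for }s\ge s_0 .$$
Then (\ref{eqModel}) has a solution with $D(t)\ge2t/\sqrt3$ for all $t\ge0$. In particular, if $U\in C^1[0,\infty)$ and $U'$ has a finite limit $\kappa<\kappa_*$, then the system is not cohesive for any even $n$ or any sufficiently large odd $n$.
\end{theorem}

\begin{proof}
Fix a unit vector $e$. Place $\lfloor n/2\rfloor$ agents at $\xi_1e$ and the others at $-\xi_2e$. System (\ref{eqModel}) reduces to
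$$\ddot\xi_i=\dot\xi_i-\dot\xi_i^3-m_iU'(\xi_1+\xi_2),\qquad i=1,2,$$
where $m_i\le\lceil n/2\rceil/n$ is the weight of the opposite group. Start with $\xi_1+\xi_2>s_0$ and $\dot\xi_1=\dot\xi_2=1$. As long as $\xi_1+\xi_2\ge s_0$, each velocity $z=\dot\xi_i$ is bounded and satisfies $\dot z\ge z-z^3-\kappa_*/2$. The right-hand side vanishes at $z=1/\sqrt3$, so $z\ge1/\sqrt3$ by comparison. Hence $\xi_1+\xi_2$ increases at a rate of at least $2/\sqrt3$, and the solution continues in this way for all time.
\end{proof}

\begin{corollary}\label{CorPower}
Let $U(s)=\lambda(s^a/a-s^b/b)$, where $\lambda>0$, $a>b$, and $s^0/0$ stands for $\log s$. System (\ref{eqModel}) is cohesive for every $n$ if and only if either $a>1$, or $a=1$ and $\lambda>\kappa_*$. If $b\ge1$, the bound on the diameter is independent of $n$.
\end{corollary}

\begin{proof}
If $b\ge1$, then $a>1$ and Theorem \ref{ThmMain} applies with (B). If $b<1$, the stated condition says that $\kappa>\kappa_*$, and Theorem \ref{ThmSingular} applies. If the condition fails, then $U'$ is bounded and at most $\kappa_*$ for large $s$, and Theorem \ref{ThmDisperse} applies with $n=2$.
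\end{proof}

\begin{example}
Bounded coupling can hold a swarm together. Let $U$ be any Morse potential plus $\lambda\sqrt{1+s^2}$, where $\lambda>0$. If $\lambda>\kappa_*$, the system is cohesive uniformly in $n$, however strong the Morse repulsion is. If $\lambda\le\kappa_*$, then $U'(s)<\kappa_*$ for large $s$, and the swarm can disperse for every even $n$.
\end{example}

\begin{remark}
The constants in Theorem \ref{ThmMain} come from a compactness argument and are not explicit. When $\kappa=\kappa_*$, our results decide only the case in which $U'\le\kappa_*$ at large distances. The escaping solutions of Theorem \ref{ThmDisperse} are collinear, and for $d\ge2$ a weaker attraction may suffice to confine almost every solution. We also do not know whether the bound in Theorem \ref{ThmSingular} is uniform in $n$ for mild singularities, or whether twice the stall force is the threshold for the general propulsion terms of \cite{MP}.
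\end{remark}

\end{document}
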